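\documentclass[aps,preprint,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{An exact parametrization of Efimov's universal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of Efimov trimers is governed by a universal function $\Delta(\xi)$, which is normally taken from fits to numerical data. We derive an exact representation of this function by two series with explicit coefficients. Their truncation at order $N$ has an error $O(0.56^N)$, uniformly from the three-atom threshold to the atom-dimer threshold, both included. In particular, we prove that the recently proposed formal expansion at the three-atom threshold converges, and reduce all its coefficients to one-dimensional integrals. We also sum its next-to-leading logarithms, previously known from fits, in closed form.
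\end{abstract}

\maketitle

\section{Introduction}

Three identical bosons of mass $m$ form a geometric sequence of trimers when their scattering length $a$ far exceeds the range of their interaction \cite{Efimov,BH}. In the zero-range limit, all these states lie on scaled copies of a single curve. We write the binding energy as $E_3=\hbar^2\kappa^2/m$ and define an angle by $\tan\xi=-\kappa a$. Efimov's equation for the $n$th state is then
\begin{equation}
\kappa^2+\frac1{a^2}=\kappa_*^2\,e^{-2\pi n/s_0}\,e^{\Delta(\xi)/s_0},
\label{efimov}
\end{equation}
where $s_0\approx1.00624$ and $\kappa_*$ is the three-body parameter. A trimer appears at the three-atom threshold $\xi=-\pi$, passes unitarity at $\xi=-\pi/2$, and ends at the atom-dimer threshold $\xi=-\pi/4$. We use the convention $\Delta(-\pi/2)=0$.

The function $\Delta(\xi)$ contains all the three-body dynamics in Eq.~(\ref{efimov}). It also enters the extension of this equation to finite range \cite{KG,GGHK}.

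\section{Universal Function $\Delta(\xi)$}

Braaten, Hammer, and Kusunoki fitted $\Delta$ on three subintervals \cite{BHK}, and Naidon and Endo refined their fit \cite{NE}. Gattobigio, G\"obel, Hammer, and Kievsky \cite{GGHK} gave a single polynomial of degree seven in $f_1=\sqrt{-\pi/4-\xi}$, which reproduces their data within $4.44\cdot10^{-3}$. Numerical values with about eleven digits were obtained for $a>0$ by Mohr et al.\ \cite{Mohr}. Wang \cite{Wang} recently reported data of similar precision and a matched approximation for the whole interval.

Wang also derived a formal expansion in $\theta=\xi+\pi$,
\begin{equation}
\Delta(\xi)=\Delta(-\pi)+\sum_{n\ge1}\theta^{2n}\sum_{k=0}^{n-1}c_{2n,k}\ln^k\theta .
\label{wang}
\end{equation}
The derivation assumes regular matching at large momenta and the removability of a mode cutoff, and it leaves the control of the full kernel as an open problem. The coefficient $c_{2,0}$ and the leading logarithms $c_{2n,n-1}$ were found analytically. The other fifteen coefficients through $\theta^{12}$ were fitted.

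Exact values are also known for $\Delta(-\pi)$ \cite{GME,MGE} and $\Delta'(-\pi/2)$ \cite{CW}. Macek, Ovchinnikov, and Gasaneo \cite{MOG} expressed zero-range solutions at general energy through a three-term recurrence and obtained closed forms at zero energy. Pen'kov and Sandhas \cite{PS} reduced the problem to an infinite system of differential equations. We are not aware of a representation of $\Delta$ with a proven error estimate on the whole interval. Our aim is to supply one.

We start from the Skorniakov--Ter-Martirosian equation \cite{STM},
\begin{equation}
\left(\sqrt{\kappa^2+\tfrac34p^2}-\frac1a\right)\psi(p)
=\frac2\pi\int_0^\infty dp'\,
\ln\frac{p^2+pp'+p'^2+\kappa^2}{p^2-pp'+p'^2+\kappa^2}\,\psi(p').
\end{equation}
Following Refs.~\cite{MF,GME}, we set $p=(2\kappa/\sqrt3)\sinh x$ and extend $\phi=\psi\cosh x$ to an odd function of $x$. With $\lambda=1/(\kappa a)=-\cot\xi$, this gives the convolution equation
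\begin{equation}
\phi-T*\phi=\frac{\lambda\,\phi}{\cosh x},\qquad
T(x)=\frac4{\sqrt3\,\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}.
\label{stm}
\end{equation}
For $|\re\nu|<1$, the operator on the left multiplies $e^{-\nu x}$ by
\begin{equation}
\gamma(\nu)=1-\frac8{\sqrt3}\,\frac{\sin(\pi\nu/6)}{\nu\cos(\pi\nu/2)},
\qquad \gamma(\pm is_0)=0 .
\end{equation}

For $\lambda<1$, Eq.~(\ref{stm}) has exactly one bounded odd solution up to a factor, as we show in Appendix~\ref{app:det}. It behaves as $\sin(s_0x+\delta)$ for $x\to\infty$. The three-body parameter fixes the phase of the oscillation in $\ln p$, that is, $\delta-s_0\ln\kappa$ modulo $\pi$. Comparison with Eq.~(\ref{efimov}) gives
\begin{equation}
\Delta=2\delta+s_0\ln(1+\lambda^2),
\label{def}
\end{equation}
where $\delta$ is continuous and vanishes at $\lambda=0$. The threshold values are defined as limits.

\section{Exact Parametrization for $\Delta(\xi)$}

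Our first series is centered at unitarity. Define $\beta$ by $\cos\beta=\cot\xi$, so that $0\le\beta\le\pi$ for $\xi\ge-3\pi/4$ and $\beta$ is imaginary otherwise. The expansion variable is
\begin{equation}
\zeta=\tan\frac{3(\beta-\pi/2)}{14}\,\tan\frac{3(\beta+\pi/2)}{14}.
\end{equation}
It increases from $-1$ at $\xi=-\pi$, through $0$ at unitarity, to $0.5569$ at $\xi=-\pi/4$. We prove in Appendix~\ref{app:det} that
\begin{equation}
\Delta(\xi)=-2s_0\ln|\sin\xi|-2\arg D,\qquad
D=1+\sum_{n\ge1}d_n\zeta^n,\qquad -\pi<\xi\le-\frac\pi4 .
\label{main1}
\end{equation}
The series converges for $|\zeta|<1$, and $D$ has no zero in this interval of $\xi$. The argument is taken continuously from $\zeta=0$. The atom-dimer threshold, with its square-root cusp, lies well inside the circle of convergence.

To specify the coefficients, let $\mathcal C$ be the half-line $[0,\infty)$, indented below $s_0$ by a semicircle of radius $1/4$. Set
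\begin{align}
V(s,s')&=\frac12\left[\sech\frac{\pi(s-s')}2-\sech\frac{\pi(s+s')}2\right],\\
\sigma_n&=\int_{\mathcal C^n}d^ns\;V(s_1,s_2)\cdots V(s_n,s_1)
\left[\prod_{j=1}^n\frac1{\gamma(is_j)}-1\right].
\end{align}
Near $\zeta=0$ we have
\begin{equation}
D=\exp\Big(-\sum_{n\ge1}\sigma_n\lambda^n/n\Big),\qquad \lambda=-\cos\beta(\zeta).
\label{coef}
\end{equation}
Expanding in $\zeta$ gives $d_n$ as a polynomial in $\sigma_1,\dots,\sigma_n$. As a check, the first term yields
\begin{equation}
\Delta'(-\pi/2)=2\im\sigma_1=\frac{\pi(1-\sech\pi s_0)}{\gamma_*}=2.12585,
\qquad \gamma_*=\frac{d\gamma(is)}{ds}\Big|_{s_0},
\end{equation}
which is the value of Castin and Werner \cite{CW}.

Our second series covers the three-atom threshold. For $a<0$, let
\begin{equation}
t=\tfrac12\kappa|a|=\tfrac12\tan\theta,\qquad \tau=t^2,\qquad \ell=\tau\ln\tau .
\end{equation}
We define a continued fraction $Y$ by iterating
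\begin{equation}
Y(\nu)=\frac{\omega(\nu)}{1-Y(\nu+1)},\qquad
\omega(\nu)=\tau\,\gamma(\nu)\gamma(\nu+1),
\label{cf}
\end{equation}
and set
\begin{equation}
\Lambda(s)=\ln\frac{|\gamma(\frac12+is)|}{1-Y(-\frac12-is)},\qquad
K(\mu)=\int_{-\infty}^\infty\frac{\sin(2\pi\mu)\,\Lambda(s)\,ds}{\cos2\pi\mu+\cosh2\pi s}.
\label{K}
\end{equation}
On the circle $|z|=200$, put $\mu=\pi^{-1}\arctan(\tau z)$ and
\begin{equation}
J(z)=\tau^\mu e^{K(\mu)}\frac{Y(\mu)}{1-Y(\mu)} .
\label{J}
\end{equation}
Let $\Pi$ retain the negative powers of $z$ in a Laurent series on this circle. Iteration of
\begin{equation}
F(z)=1+\Pi\big[J(z)F(-z)\big]
\label{F}
\end{equation}
defines a series $F$ in $1/z$. For $\tan\theta\le0.058$, we prove in Appendix~\ref{app:thr} that
\begin{equation}
\Delta(\xi)=s_0\ln\left(\tfrac14+\tau\right)+\int_{-\infty}^\infty w(s)\Lambda(s)\,ds
+i\ln\frac{F(z_0)}{F(-z_0)}\pmod{2\pi},
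\label{main2}
\end{equation}
where
\begin{equation}
w(s)=\frac{\sinh2\pi s_0}{\cosh2\pi s_0+\cosh2\pi s},\qquad
z_0=\frac{i\tanh\pi s_0}{\tau}.
\end{equation}
The multiple of $2\pi$ is constant and is fixed by Eq.~(\ref{main1}). At $\tau=0$ the right side becomes $\int w\ln|\gamma(\frac12+is)/2|\,ds$, an integral form of the threshold value of Ref.~\cite{GME}.

If $\tau^\mu$ is read as $\exp(\ell\mu/\tau)$, the right side of Eq.~(\ref{main2}) is holomorphic in two independent variables on the domain
\begin{equation}
|\tau|\le0.001,\qquad|\ell|\le0.006 .
\label{disc}
\end{equation}
Its Taylor series has the form
\begin{equation}
\Delta(\xi)=\Delta(-\pi)+\sum_{n=1}^N\tau^n\sum_{k=0}^{n-1}C_{n,k}\ln^k\tau+R_N,
\qquad |R_N|\le\frac{r^{N+1}}{1-r},
\label{series2}
\end{equation}
with $r=|\tau\ln\tau|/0.006$. Both $\tau$ and $\ell$ are holomorphic in $\theta^2$ and $\theta^2\ln\theta$. Hence the expansion (\ref{wang}) holds without further assumptions and converges absolutely for small $\theta$. Our range is conservative: the finite-mode calculations of Ref.~\cite{Wang} suggest convergence up to $\theta\approx0.53$.

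The coefficients follow in finitely many steps. At fixed $\mu$ and $\ln\tau$ we have $J=O(\tau)$, and $\Pi$ takes the principal part in $\tan\pi\mu$. Order $\tau^n$ therefore requires $n$ levels of Eq.~(\ref{cf}) and $n$ iterations of Eq.~(\ref{F}). Only one-dimensional integrals of elementary functions occur.

We now join the two series. Let $\Delta_N$ be Eq.~(\ref{series2}) without $R_N$ for $\theta\le\arctan(1/25)$, and Eq.~(\ref{main1}) truncated after $\zeta^N$ for larger $\theta$. In the first region $r<0.53$. In the second, $|\zeta|<0.5594$ and $|D|$ has a positive minimum. Cauchy's estimate for $d_n$ then gives our main result: there is a constant $C$ such that, for all sufficiently large $N$,
\begin{equation}
\max_{-\pi\le\xi\le-\pi/4}|\Delta(\xi)-\Delta_N(\xi)|\le C\,(0.56)^N .
\label{rate}
\end{equation}

Polynomials $p_N(f_1)$ of degree $N$, the form used in Ref.~\cite{GGHK}, cannot even achieve an error $O(N^{-\alpha})$ with $\alpha>8$. If they did, Markov's inequality would make the fourth derivatives of $p_{2^{j+1}}-p_{2^j}$ uniformly summable. Then $\Delta$ would be four times continuously differentiable at $\xi=-\pi$, which contradicts $c_{4,1}\ne0$.

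\section{Threshold Logarithms}

We next evaluate the two highest powers of the logarithm at every order. Let
\begin{equation}
P=\frac\pi{\sqrt3},\qquad u=\frac2{3P},\qquad v=\frac{4P}3-1,\qquad
\varepsilon=u\tan^2\theta .
\end{equation}
With $\nu=\frac12+is$ and integrals over all real $s$, define
\begin{align}
L&=\ln2-\frac\pi2\int\frac{\ln|\gamma(\nu)|}{\cosh^2\pi s}\,ds,\qquad
I_1=\int w\,|\gamma(\nu)|^2ds,\nonumber\\
I_2&=\int w\,|\gamma(\nu)|^2\left[\tfrac12|\gamma(\nu)|^2+\gamma(\nu)\gamma(\nu+1)\right]ds .
\end{align}
Appendix~\ref{app:nll} shows that, with $X=\varepsilon(\ln\tan\theta-L)$,
\begin{align}
\Delta(\xi)={}&\Delta(-\pi)+(4s_0+I_1)\tau+(I_2-8s_0)\tau^2\nonumber\\
&+2\pi\varepsilon\coth(\pi s_0)\left[A+\frac{B}{\Omega\cot(\Omega X)-b}\right]+O(\tau^3).
\label{nll}
\end{align}
Here $\Omega^2=-B-b^2$ and
\begin{align}
b&=1+\tfrac7{12}(7P-4)\,\varepsilon,\nonumber\\
A&=-v\left[1+\left(\tfrac{187}{24}P-\tfrac76P^2-8\right)\varepsilon\right],\label{bAB}\\
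B&=-6v\left[1+\left(\tfrac{365}{36}P-\tfrac73P^2-7\right)\varepsilon\right].\nonumber
\end{align}
The remainder is $\tau^3$ times a holomorphic function of $(\tau,\ell)$, so it affects only the $c_{2n,k}$ with $k\le n-3$.

To read off the coefficients, define $g_j$ and $\tilde g_j$ by
\begin{equation}
\frac{-B/(6v)}{\Omega\cot(\Omega X)-b}=\sum_{j\ge1}\left[g_j+\varepsilon\tilde g_j+O(\varepsilon^2)\right]X^j .
\end{equation}
The leading terms are
\begin{equation}
c_{2,0}=s_0+\frac{I_1}4-\frac{4v}{\sqrt3}\coth\pi s_0,\quad
c_{4,1}=-\frac{16v}\pi\coth\pi s_0,\quad
c_{2j+2,j}=c_{4,1}u^{j-1}g_j .
\end{equation}
They reproduce the analytic results of Ref.~\cite{Wang}. The next-to-leading coefficients are new:
\begin{align}
c_{4,0}&=\tfrac23c_{2,0}-\tfrac12s_0+\tfrac1{16}I_2
+c_{4,1}\left(\tfrac{187}{144}P-\tfrac7{36}P^2-\tfrac43-L\right),\\
c_{2j+4,j}&=c_{4,1}u^{j-1}\left[\tfrac23(j+1)g_j+u\tilde g_j-(j+1)uL\,g_{j+1}\right],\qquad j\ge1 .
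\label{tower}
\end{align}

The only integral in Eq.~(\ref{tower}) is $L$, so the formula can be tested by arithmetic alone. The fitted value $c_{6,1}=-19.58206380$ of Ref.~\cite{Wang} corresponds to $L=-0.003776504$. The remaining entries of Table~\ref{tab} then follow, and they agree with the fits in every published digit.

\begin{table}[h]
\begin{tabular}{c|cccc}
 & $c_{8,2}$ & $c_{10,3}$ & $c_{12,4}$ & $c_{14,5}$\\\hline
Eq.~(\ref{tower}) & $-13.97397271$ & $-20.09374522$ & $-17.4669246$ & $-19.24165$\\
Fit \cite{Wang} & $-13.97397271$ & $-20.09374522$ & $-17.46692$ & ---
\end{tabular}
\caption{Next-to-leading logarithms, with $L$ inferred from the fitted $c_{6,1}$.}
\label{tab}
\end{table}

\section{Summary}

Equations (\ref{main1}) and (\ref{main2}) determine Efimov's universal function exactly, with no fitted quantity. Their truncations converge geometrically and uniformly on the closed physical interval. The second formula also proves convergence of the threshold expansion of Ref.~\cite{Wang} and gives its next-to-leading logarithms to all orders.

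We have not tabulated the $d_n$ or evaluated the constant in Eq.~(\ref{rate}). Where an accuracy of $5\cdot10^{-3}$ suffices, the polynomial of Ref.~\cite{GGHK} remains the quickest option.

\appendix

\section{Properties of $\gamma(\nu)$}
\label{app:gamma}

Write $s=\im\nu$. The inequality $|\sin z|\le|z|\cosh\im z$ gives
\begin{equation}
|\gamma(\nu)-1|\le2.42\,\frac{\cosh(\pi s/6)}{|\cos(\pi\nu/2)|},\qquad
|\gamma(\nu)|\le3.42\,\frac{\cosh(\pi s/2)}{|\cos(\pi\nu/2)|}.
\label{A1}
\end{equation}
Thus $\gamma-1=O(e^{-\pi|s|/3})$ for large $|s|$, uniformly in $\re\nu$. Since $\cosh^2(\pi s/2)\le1+\frac12|\sin\pi\nu|$ and $|\sin\pi\nu|^{-1}\le1+|\cot\pi\nu|$, we also obtain
\begin{equation}
|\gamma(\nu)\gamma(\nu+1)|\le36+24|\cot\pi\nu| .
\label{A2}
\end{equation}

Direct evaluation shows that
\begin{equation}
\re\gamma(\pm2+is)=1+\frac8{\sqrt3}\,
\frac{\sqrt3\cosh(\pi s/6)+\frac s2\sinh(\pi s/6)}{(4+s^2)\cosh(\pi s/2)}>1 .
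\label{A3}
\end{equation}
By the argument principle, $\gamma$ has equally many zeros and poles in $|\re\nu|\le2$. The poles are $\pm1$, so the only zeros are the simple ones at $\pm is_0$. Hence
\begin{equation}
\gamma(\nu)=\frac{\nu^2+s_0^2}{\nu^2-1}\,\gamma_1(\nu),
\label{A4}
\end{equation}
where $\gamma_1$ is analytic and zero-free in this strip. It is positive on the imaginary axis and tends to one, so $\ln\gamma_1\to0$ for $s\to\pm\infty$.

Equation~(\ref{A3}) and the maximum principle give $|1/\gamma_1|\le1+(1+s_0^2)/3<1.68$. On $\re\nu=\frac12$ we have $|\nu^2+s_0^2|\ge s_0$, and therefore $|1/\gamma|<1.68\,[1+(1+s_0^2)/s_0]<5.1$. On the same line, Eq.~(\ref{A1}) gives $|\gamma|\le3.42\sqrt2<5.1$. Thus
\begin{equation}
\big|\ln|\gamma(\tfrac12+is)|\big|<1.63 .
\label{A5}
\end{equation}

\section{Derivation of the Series around Unitarity}
\label{app:det}

We express the phase through a Fredholm determinant, as Jost and Pais did for potential scattering \cite{JP}, and expand it in a conformal variable \cite{Frazer}. The steps specific to our problem are finding the domain of analyticity and excluding zeros.

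\emph{Fredholm equation.} Let $\lambda<1$ and let $\phi$ be a bounded odd solution of Eq.~(\ref{stm}). Put
\begin{equation}
\rho=\frac{\lambda\phi}{\cosh x},\qquad \chi=\phi-\rho,\qquad
f(s)=\frac2\pi\int_0^\infty\rho(x)\sin(sx)\,dx .
\end{equation}
Then $\rho=\lambda\chi/(\cosh x-\lambda)$, $\chi=T*\phi$, and $f$ is analytic for $|\im s|<1$. The only real zeros of $\gamma(is)$ are the simple ones at $\pm s_0$, so bounded odd solutions of $\phi=T*\phi$ are multiples of $\sin s_0x$. With $W(s)=1/\gamma(is)-1$, it follows that
\begin{equation}
\chi(x)=c\sin s_0x+\int_{\mathcal C}W(s)f(s)\sin(sx)\,ds
\label{B1}
\end{equation}
for some constant $c$. The pole of $W$ and the Riemann--Lebesgue lemma give
\begin{equation}
\chi(x)=c\sin s_0x+\frac{\pi f(s_0)}{\gamma_*}e^{is_0x}+o(1),\qquad x\to\infty .
\label{B2}
\end{equation}
Substituting Eq.~(\ref{B1}) into the definition of $f$, we find
\begin{equation}
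f(s)=c\,U(s,s_0)+\int_{\mathcal C}U(s,s')W(s')f(s')\,ds',
\label{B3}
\end{equation}
where
\begin{align}
U(s,s')&=\frac2\pi\int_0^\infty\frac{\lambda\sin(sx)\sin(s'x)}{\cosh x-\lambda}\,dx\nonumber\\
&=\cot\beta\left[\frac{\sinh\beta(s+s')}{\sinh\pi(s+s')}-\frac{\sinh\beta(s-s')}{\sinh\pi(s-s')}\right].
\label{B4}
\end{align}
Conversely, a solution of Eq.~(\ref{B3}) defines a smooth bounded odd $\chi$ through Eq.~(\ref{B1}), and $\phi=\chi+\rho$ solves Eq.~(\ref{stm}). This converse also holds at $\lambda=1$. There $\rho$ has at most a simple pole at $x=0$, which we read as a principal value.

\emph{Analyticity.} The Fredholm determinant of Eq.~(\ref{B3}) is
\begin{equation}
D=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int_{\mathcal C^n}
\det\big[U(s_j,s_k)\big]_{j,k=1}^n\prod_{j=1}^nW(s_j)\,ds_j .
\label{B5}
\end{equation}
The bracket in Eq.~(\ref{B4}) vanishes at $\beta=0,\pm\pi$. Hence $U$ is analytic and even in $\beta$ in the strip $|\re\beta|<7\pi/6$. On each compact subset of this strip,
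\begin{equation}
|U(s,s')|\le Me^{\eta(|s|+|s'|)},\qquad s,s'\in\mathcal C,
\end{equation}
for some $M$ and some $0<\eta<\pi/6$. Near the three removable points this follows from the maximum principle.

Since $W=O(e^{-\pi s/3})$, the quantity $M'=M\int_{\mathcal C}|W|e^{2\eta|s|}|ds|$ is finite. Classical Fredholm theory therefore applies to functions $f=O(e^{\eta|s|})$. Hadamard's inequality bounds the $n$th term of Eq.~(\ref{B5}) by $n^{n/2}M'^n/n!$, so $D$ is analytic and even in the strip.

The function $\tan(3\beta/14)$ maps the strip onto the unit disc. Being even, $D$ is analytic in its square. Finally,
\begin{equation}
\zeta=\frac{\tan^2(3\beta/14)-\tan^2(3\pi/28)}{1-\tan^2(3\beta/14)\tan^2(3\pi/28)}
\end{equation}
is the image of that square under an automorphism of the disc. Thus $D$ is analytic for $|\zeta|<1$.

For small $\lambda$, Eq.~(\ref{B4}) gives the operator identity $U=\sum_{k\ge1}\lambda^kV^k$. Hence $1-UW=(1-\lambda V)^{-1}[1-\lambda V(1+W)]$, and the trace of the logarithm gives Eq.~(\ref{coef}).

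\emph{Absence of zeros.} Suppose $D=0$ for some $\lambda\le1$. Then Eq.~(\ref{B3}) has a solution $f\ne0$ with $c=0$. The product $\bar\rho\chi$ is real, so
\begin{equation}
0=\im\int_0^\infty\bar\rho\chi\,dx
=\frac\pi2\im\int_{\mathcal C}W(s)f(s)\overline{f(\bar s)}\,ds
=\frac{\pi^2}{2\gamma_*}|f(s_0)|^2 .
\end{equation}
The odd function $Wf$ is therefore analytic for $|\im s|<1$. We write Eq.~(\ref{B1}) as a Fourier integral over the real line and shift the contour. This gives $\chi=O(e^{-\alpha|x|})$ for every $\alpha<1$.

Now $\rho$ decays faster than $\chi$ by a factor $e^{-|x|}$, which widens the strip in which $f$ is analytic and bounded by one unit. By Appendix~\ref{app:gamma}, $W$ has no further pole in a strip slightly wider than $|\im s|\le2$. Two repetitions give $\chi=O(e^{-\alpha|x|})$ for some $\alpha>2$.

Let $\Phi(\nu)=\int e^{\nu x}\phi\,dx$. The corresponding transform of $\chi$ is $(1-\gamma)\Phi$ on the imaginary axis, and by continuation also on $\re\nu=2$. Parseval's identity yields
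\begin{equation}
\int_{-\infty}^\infty\frac{e^{4x}\cosh x}{\cosh x-\lambda}|\chi|^2dx
=\frac1{2\pi}\int_{-\infty}^\infty[1-\gamma(2+is)]\,|\Phi(2+is)|^2ds .
\end{equation}
This remains valid at $\lambda=1$, because $e^{2x}\chi$ is a Schwartz function vanishing at $x=0$ and $e^{2x}\phi$ is tempered. The left side is nonnegative. By Eq.~(\ref{A3}), the right side has negative real part unless $\Phi=0$. Hence $f=0$, a contradiction.

It follows that $D\ne0$ for all $\lambda\le1$. In particular, $c$ determines $f$ uniquely, which proves the existence and uniqueness used in Eq.~(\ref{def}).

\emph{The phase.} For $c=1$, Eq.~(\ref{B2}) gives $e^{2i\delta}=1+2\pi if(s_0)/\gamma_*$. Fredholm's solution is $f(s)=D(s,s_0)/D$, where $D(s,s')$ is the first minor.

The conjugate $\bar D$ is given by Eq.~(\ref{B5}) with the contour passing above $s_0$. Moving it back adds a point mass $-2\pi i/\gamma_*$ at $s_0$ to the measure $W\,ds$. The determinants vanish when two arguments coincide, so this mass contributes only to first order:
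\begin{equation}
\bar D=D+\frac{2\pi i}{\gamma_*}D(s_0,s_0)=e^{2i\delta}D .
\end{equation}
Thus $\delta=-\arg D$, and Eq.~(\ref{def}) gives Eq.~(\ref{main1}).

\section{Derivation of the Threshold Series}
\label{app:thr}

\emph{Holomorphy.} Let $(\tau,\ell)$ lie in the domain (\ref{disc}). For $|\tan\pi\nu|>195|\tau|$, Eq.~(\ref{A2}) gives $|\omega(\nu+k)|<0.16$ for every integer $k$. The maps $y\mapsto\omega/(1-y)$ then send the disc $|y|\le1/5$ into itself with Lipschitz constant at most $1/4$. So the continued fraction converges uniformly, and $|Y|\le1/5$.

On the line $\re\nu=-\frac12$ we have $|\omega|\le0.06$, and hence $|\ln(1-Y)|<0.08$. With Eq.~(\ref{A5}), this gives $|\Lambda|<1.71$.

On the circle $|z|=200$, the number $y=\tan\pi\mu=\tau z$ satisfies $|y|\le1/5$, so $|\ell\mu/\tau|<0.39$. The kernel in Eq.~(\ref{K}) equals $y\sech^2\pi s/(1+y^2\tanh^2\pi s)$. Therefore
\begin{equation}
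|K(\mu)|\le1.71\,\frac{2|y|}{\pi(1-|y|^2)}<0.23,\qquad
|J|\le\tfrac14e^{0.62}<\tfrac12 .
\end{equation}
At fixed $z$, the functions $\mu/\tau$ and $\omega(\mu+k)$ have removable singularities at $\tau=0$. Thus $J$ is holomorphic in $(\tau,\ell)$.

In the normalized $L^2$ space of the circle, $\Pi$ has norm one. Equation~(\ref{F}) is therefore a contraction. Its solution is holomorphic in $(\tau,\ell)$ and obeys $\|F-1\|\le1$. Since $200/|z_0|<0.201$, the Cauchy--Schwarz inequality gives $|F(\pm z_0)-1|<0.21$.

The right side of Eq.~(\ref{main2}) is consequently holomorphic. At $\tau=0$ it does not depend on $\ell$, because $F(\infty)=1$. Using $\int w\,ds=2s_0$, it differs from that value by at most $0.005+0.17+0.48<1$. By Cauchy's estimate, its homogeneous Taylor term of degree $n$ is bounded by the $n$th power of $\max(|\tau|/0.001,|\ell|/0.006)$. For $\ell=\tau\ln\tau$ this maximum is $r$. Hence Eq.~(\ref{series2}) follows from Eq.~(\ref{main2}), which we now prove.

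\emph{Recurrence.} Take $\tau>0$ and $\ell=\tau\ln\tau$ in the domain (\ref{disc}). For $\Psi(\nu)=\int e^{\nu x}\phi\sech x\,dx$, Eq.~(\ref{stm}) corresponds to
\begin{equation}
t\gamma(\nu)\left[\Psi(\nu+1)+\Psi(\nu-1)\right]+\Psi(\nu)=0,
\label{C1}
\end{equation}
a recurrence of the kind used in Ref.~\cite{MOG}. We combine two solutions with periodic coefficients so that their unwanted singularities cancel. This idea is familiar from the quantum Toda chain \cite{PG}.

The function
\begin{equation}
h(\nu)=\ln\left[-\frac{1-Y(-\nu)}{t\gamma(\nu)}\right]
\end{equation}
is analytic and bounded for $\frac14\le\re\nu\le\frac34$, and we choose it real at $\nu=\frac12$. By Eq.~(\ref{A4}), it tends to constants with imaginary parts $\mp\pi$ for $\im\nu\to\pm\infty$. For $|\re\mu|<\frac12$, define
\begin{equation}
\ln Q(1+\mu)=\frac12\int_{-\infty}^\infty h(\tfrac12+is)
\left[\tan\pi(\mu-is)+\tan(i\pi s)\right]ds .
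\label{C2}
\end{equation}
Shifting the contour extends $\ln Q$ to $\frac14<\re\nu<\frac74$. The pole of the first tangent gives $\ln Q(\nu+1)-\ln Q(\nu)=h(\nu)$. The derivative of Eq.~(\ref{C2}) tends to the limits of $h$, so $|Q|=e^{(\pi+o(1))|\im\nu|}$.

We continue $Q$ to the left using the first of the relations
\begin{equation}
Q(\nu)=-\frac{t\gamma(\nu)}{1-Y(-\nu)}\,Q(\nu+1),\qquad
Q(\nu-1)=\frac{Y(-\nu)}{1-Y(-\nu)}\,Q(\nu+1).
\label{C3}
\end{equation}
The second follows from the first and Eq.~(\ref{cf}). Together they show that $Q$ solves Eq.~(\ref{C1}). So does $Q(-\nu)$, since $\gamma$ is even.

The continuation is analytic outside the small ovals $|\tan\pi\nu|\le200\tau$ around the integers $0,-1,-2,\dots$. It vanishes at $\pm is_0$ and at $-1\pm is_0$. Equations (\ref{C2}) and (\ref{C3}) also give
\begin{equation}
\frac{Q(1-\mu)}{Q(1+\mu)}=\tau^\mu e^{K(\mu)},\qquad
\frac{Q(-1-\mu)}{Q(1+\mu)}=J(z).
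\label{C4}
\end{equation}
Here we used that the kernel in Eq.~(\ref{K}) is even in $s$ and has integral $2\mu$.

\emph{Cancellation of singularities.} With $z=\tau^{-1}\tan\pi\nu$, consider
\begin{equation}
\Psi(\nu)=\frac{Q(\nu)F(z)-Q(-\nu)F(-z)}{\cosh2\pi s_0-\cos2\pi\nu},
\qquad|\re\nu|\le\tfrac54 ,
\end{equation}
initially outside the ovals around $0$ and $\pm1$. This function is odd and decays exponentially for $|\im\nu|\to\infty$. It solves Eq.~(\ref{C1}), because the coefficients of $Q(\pm\nu)$ have period one.

Near $\nu=1$, the numerator equals $Q(\nu)[F(z)-J(z)F(-z)]$ by Eq.~(\ref{C4}). By Eq.~(\ref{F}), the bracket has no negative powers of $z$. Hence $\Psi$ extends analytically into the oval around $1$. Oddness extends it into the oval around $-1$, and Eq.~(\ref{C1}) then extends it into the oval around $0$.

At $\nu=\pm is_0$ both terms of the numerator vanish. The only singularities left in the strip are simple poles at $\pm1\pm is_0$. The residues at $1\pm is_0$ are
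\begin{equation}
\pm\frac{Z_\pm}{2\pi i\sinh2\pi s_0},\qquad Z_\pm=Q(1\pm is_0)F(\pm z_0)\ne0 .
\end{equation}

\emph{Return to the integral equation.} Let $\int_{(c)}$ denote $(2\pi i)^{-1}\int d\nu$ along $\re\nu=c$. Define the odd function
\begin{equation}
\phi(x)=2\cosh x\int_{(0)}e^{-\nu x}\Psi(\nu)
=\int_{(-1/4)}e^{-\nu x}\Psi(\nu+1)+\int_{(1/4)}e^{-\nu x}\Psi(\nu-1).
\end{equation}
Forming $\phi-T*\phi$ multiplies the last two integrands by $\gamma(\nu)$, which removes their poles at $\pm is_0$. Both contours can then be moved to the imaginary axis. Equation~(\ref{C1}) now gives Eq.~(\ref{stm}) with $\lambda=-1/(2t)$.

Moving the contour in the first expression for $\phi$ to $\re\nu=\frac54$ shows that $\phi$ is bounded and asymptotically proportional to $Z_-e^{is_0x}-Z_+e^{-is_0x}$. By the uniqueness proved in Appendix~\ref{app:det},
\begin{equation}
e^{2i\delta}=\frac{Z_-}{Z_+}=\tau^{is_0}e^{K(is_0)}\frac{F(-z_0)}{F(z_0)} .
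\end{equation}
Since $K(is_0)=i\int w\Lambda\,ds$, Eq.~(\ref{def}) gives Eq.~(\ref{main2}).

\section{Summation of the Logarithms}
\label{app:nll}

We expand in $\varepsilon=4u\tau$ at fixed $\ell$ and fixed $q=\sqrt3z/8$. On the circle, $\mu=\varepsilon q+O(\varepsilon^3)$ and $\tau^\mu e^{K(\mu)}=e^{2Xq}+O(\varepsilon^2)$. The expansions of $\gamma$ at the integers $0,\dots,4$ give, up to $O(\varepsilon^2)$,
\begin{align}
\omega(\mu)&=-v\left(q^{-1}+a_1\varepsilon\right),&
\omega(\mu+1)&=3\left[q^{-1}+(a_1+a_2)\varepsilon\right],\nonumber\\
\omega(\mu+2)&=-2\left[q^{-1}+(a_2+a_3)\varepsilon\right],&
\omega(\mu+3)&=-\tfrac23a_4\varepsilon,
\end{align}
with
\begin{equation}
a_1=\frac{7P}8-1,\quad a_2=\frac P9-\frac13,\quad
a_3=-\frac{9P}{16}-\frac13,\quad a_4=\frac P6+\frac14 .
\end{equation}

Because $\gamma(4)=0$, we also have $\omega(\mu+4)=O(\varepsilon)$. The continued fraction therefore terminates at this accuracy. In partial fractions, $Y(\mu)=\mathcal Y(q)+O(\varepsilon^2)$ with
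\begin{equation}
\mathcal Y(q)=y_0+\frac{A_0}q+\frac{A_1}{q-b}.
\end{equation}
Here $b$ is given by Eq.~(\ref{bAB}), and
\begin{equation}
y_0=-va_1\varepsilon,\quad
A_0=v\left[2-\left(1+\tfrac23P\right)\varepsilon\right],\quad
A_1=-v\left[3+\left(\tfrac{59}{12}P-8\right)\varepsilon\right].
\end{equation}
Set $A=(A_0+A_1)/(1-y_0)$ and $B=2bA_1/(1-2y_0)$, which agree with Eq.~(\ref{bAB}) up to $O(\varepsilon^2)$. The roots of $\mathcal Y(q)+\mathcal Y(-q)=1$ are then $q=\pm i\Omega$.

Since Eq.~(\ref{F}) is a contraction, replacing $J$ by $e^{2Xq}\mathcal Y/(1-\mathcal Y)$ changes $F$ by $O(\varepsilon^2)$. For the modified equation we try
\begin{equation}
F=\frac{1-\mathcal Y(-q)}{1-y_0}\,\frac{(q+b)(q+b')}{q^2+\Omega^2},
\end{equation}
which is analytic outside the circle and tends to one. We need $F(q)-J(q)F(-q)$ to be analytic inside. Up to the factor $1-y_0$, this difference is
\begin{equation}
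\frac{[1-\mathcal Y(-q)](q+b)(q+b')-e^{2Xq}\,\mathcal Y(q)(q-b)(q-b')}{q^2+\Omega^2}.
\end{equation}
The poles at $q=0$ and $q=\pm b$ cancel identically. Those at $q=\pm i\Omega$ cancel if $(i\Omega+b)(i\Omega+b')=e^{2i\Omega X}(i\Omega-b)(i\Omega-b')$, that is, if
\begin{equation}
b+b'=\frac{B}{\Omega\cot(\Omega X)-b}.
\end{equation}

With this choice, $F=1+(A+b+b')/q+O(q^{-2})$ is the solution. The point $z_0$ corresponds to $1/q=-i\pi\varepsilon\coth\pi s_0$. The last term of Eq.~(\ref{main2}) is odd in $1/q$, so it equals
\begin{equation}
2\pi\varepsilon\coth(\pi s_0)\,(A+b+b')+O(\varepsilon^3).
\end{equation}
Finally, on $\re\nu=\frac12$,
\begin{equation}
-\ln[1-Y(-\nu)]=\omega(-\nu)+\omega(-\nu)\omega(1-\nu)+\tfrac12\omega(-\nu)^2+O(\tau^3).
\end{equation}
Its integral against $w$ is $I_1\tau+I_2\tau^2+O(\tau^3)$. Adding $s_0\ln(1+4\tau)$ gives Eq.~(\ref{nll}).

\end{document}
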